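\documentclass[a4paper,english]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\arabic*),itemsep=2pt,topsep=5pt}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\ar}{\operatorname{ar}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Affine Integer Relaxations\\ Do Not Solve All Maltsev CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
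\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lichter and Pago (ICALP 2025) that one Maltsev template defeats $\ZZ$-affine $k$-consistency, BLP+AIP, BA$^k$, and CLAP, even if the width $k$ is an arbitrary sublinear function of the instance size. The template is the disjoint union of linear equations modulo two primes, and the instance is a single Tseitin system. The solutions needed for all four algorithms come from counting the assignments that violate exactly one prescribed equation. The only result used without proof is the existence of $3$-regular expanders. The same count shows that four elements suffice, and that the algorithms fail on a coset-CSP over the symmetric group $S_3$.
\end{abstract}

\section{Introduction}

The constraint satisfaction problem $\CSP(\bA)$ of a finite relational structure $\bA$, the \emph{template}, asks whether a given \emph{instance} $\bB$ has a homomorphism to $\bA$. Bulatov~\cite{Bulatov} and Zhuk~\cite{ZhukDichotomy} proved that each such problem is in P or NP-complete. Templates with a \emph{Maltsev} polymorphism were known to be tractable well before that~\cite{BulatovDalmau}. The algorithms behind these results depend on the template, and this has prompted a search for one simple algorithm that covers all tractable cases.

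Several candidates assign numerical weights to local solutions, require these weights to agree on overlaps, and solve the resulting linear equations over the integers. They differ in the local solutions that they discard beforehand. The \textbf{$\ZZ$-affine $k$-consistency algorithm}~\cite{DalmauOprsal} (Section~\ref{sec:zaff}) discards those that fail the $k$-consistency test. The \textbf{BLP+AIP algorithm}~\cite{BGWZ} and its width-$k$ version \textbf{BA$^k$}~\cite{CZBA} (Section~\ref{sec:ba}) discard those that have weight $0$ in every nonnegative rational solution. The \textbf{CLAP algorithm}~\cite{CZCLAP} (Section~\ref{sec:clap}) repeatedly discards those that cannot have weight $1$ in such a solution. Lichter and Pago~\cite{LP} showed that all of these algorithms fail on a Maltsev template with $7$ elements. We reprove their result in the following form.

\begin{theorem}\label{thm:main}
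For all distinct primes $p$ and $q$, there is a Maltsev template with $p+q$ elements that is solved by none of the following algorithms, where $n$ denotes the instance size:
\begin{enumerate}
\item $\ZZ$-affine $k$-consistency, for any $k\in o(n)$,
\item BLP+AIP,
\item BA$^k$, for any $k\in o(n)$,
\item CLAP.
\end{enumerate}
In fact, there are an $\varepsilon>0$ and arbitrarily large no-instances that the algorithms in (1) and (3) accept for all $k\le\varepsilon n$.
\end{theorem}

\noindent The choice $(p,q)=(2,5)$ gives the main theorem of Lichter and Pago~\cite[Theorem~1.1]{LP}, and $(p,q)=(2,3)$ gives a template with five elements. In particular, each of the algorithms fails on a tractable CSP.

The only earlier proof of the full statement that we know is the one in~\cite{LP}. It joins two Tseitin systems by an or-construction and transfers local consistency and linear solutions through that construction. The solutions are imported from Berkholz and Grohe~\cite[Lemmas~4.4--4.6]{BG}, and they rest on robustly consistent assignments and on $2$-connected subgraphs of expanders. For CLAP, this analysis is repeated on an expander from which some edges have been deleted. Our proof needs none of these steps and uses no lemma of~\cite{LP} or~\cite{BG}.

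Lichter and Pago also give a counterexample whose relations are cosets in powers of the symmetric group $S_{18}$. A small variation of our instance lowers the size of both the group and the template.

\begin{theorem}\label{thm:small}
The conclusions of Theorem~\ref{thm:main} also hold for a coset-CSP over $S_3$, and for a Maltsev template with four elements.
\end{theorem}

\noindent The group $S_3$ is the smallest possible, because all smaller groups are Abelian and the algorithms solve Abelian coset-CSPs~\cite[Theorem~1.2]{LP}. Our coset relations have arity up to four, whereas those over $S_{18}$ are binary. Theorem~\ref{thm:small} is proved in Section~\ref{sec:coset} and plays no role in the proof of Theorem~\ref{thm:main}.

\paragraph*{Our Techniques.}
Consider an unsatisfiable Tseitin system modulo $p$ on an expander. It has a variable for each edge and an equation for each vertex. To weigh an assignment $f$ of a small edge set $X$, we pick a vertex $v$ in the giant component of the graph without $X$, and count the extensions of $f$ that violate only the equation at $v$. The violation can be moved along any path that avoids $X$, so the count does not depend on $v$. Therefore the counts agree on overlaps, and their total is a power of $p$. Our template allows the same system to be read modulo $p$ or modulo $q$. The sum of the two counts, once normalized, solves the linear programs, and a B\'ezout combination of them solves the integer systems.

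The individual ideas have precedents. Combining solutions with coprime denominators is due to Berkholz and Grohe~\cite{BG}. Using a disjunction of equations modulo two primes as a tractable template is due to Lichter and Pago~\cite{LP}, and so is the isolated constraint that we add for CLAP. We claim no novelty for our template: Zhuk~\cite[Section~4]{ZhukSingleton} uses small disconnected templates of this kind against algorithms without a width parameter. Moving a violation along a path and keeping it in a large component is a classical argument~\cite{CFI,ABD,GP,PRST}, and linear level lower bounds for Tseitin systems over the reals go back to Grigoriev~\cite{Grigoriev}. Gkantzounis~\cite{Gkantzounis} pairs an average with a B\'ezout combination in a lower bound for graph isomorphism. Our contribution is the observation that one direct count supplies everything that the four algorithms ask for.

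\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and let $\NN$ contain $0$. Structures $\bA,\bB$ are finite and relational, have universes $A,B$, and share a vocabulary. The substructure of $\bB$ induced by $X\subseteq B$ is $\bB[X]$. A \emph{constraint} of $\bB$ is a pair $(R,\bar b)$ with $\bar b\in R^{\bB}$. The \emph{size} of $\bB$ is its number of elements plus its number of constraints. Our instances have linearly many constraints, so the results remain true if only elements are counted.

\paragraph{CSPs and Polymorphisms.}
An algorithm \emph{solves} $\CSP(\bA)$ if it accepts exactly the instances that have a homomorphism to $\bA$. A \emph{polymorphism} of $\bA$ is an operation on $A$ that preserves every relation of $\bA$ when it is applied coordinatewise. The template $\bA$ is \emph{Maltsev} if it has a ternary polymorphism $m$ with $m(x,x,y)=m(y,x,x)=y$ for all $x,y\in A$.

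\paragraph{Weightings.}
All our solutions will be expressed through one notion.

\begin{definition}
A \emph{$K$-weighting} of $\bB$ over $\bA$ assigns a number $w(f)\in\QQ$ to every map $f\colon X\to A$ with $X\subseteq B$ and $|X|\le K$, such that the following conditions hold.
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item If $w(f)\neq0$, then $f$ is a homomorphism $\bB[X]\to\bA$.
\item For all $Y\subseteq X\subseteq B$ with $|X|\le K$ and all $g\colon Y\to A$,
\[
\sum_{f\colon X\to A,\ f|_Y=g} w(f)=w(g).
\]
\end{enumerate}
The \emph{mass} of $w$ is the weight $w(\emptyset)$ of the empty map.
\end{definition}

\noindent By (W2), the weights of the maps with any fixed domain add up to the mass. Weightings of mass $1$ are the solutions of the width-$K$ affine relaxation studied in~\cite{BG,LP}. Linear combinations of $K$-weightings are $K$-weightings. A $K$-weighting over a substructure of $\bA$ becomes one over $\bA$ if we give all remaining maps weight $0$.

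\begin{definition}
A \emph{$K$-witness} is a pair $(\Phi,\Psi)$ of $K$-weightings of mass $1$ such that $\Phi$ is nonnegative, $\Psi$ is integral, and $\Phi(f)=0$ implies $\Psi(f)=0$.
\end{definition}

\begin{lemma}\label{lem:bezout}
If $\bB$ has two $\NN$-valued $K$-weightings $w_1,w_2$ over $\bA$ whose masses $M_1,M_2$ are coprime, then it has a $K$-witness over $\bA$.
\end{lemma}
\begin{proof}
Choose $\alpha,\beta\in\ZZ$ with $\alpha M_1+\beta M_2=1$. Set $\Phi:=(w_1+w_2)/(M_1+M_2)$ and $\Psi:=\alpha w_1+\beta w_2$. Both have mass $1$. If $\Phi(f)=0$, then $w_1(f)=w_2(f)=0$, and so $\Psi(f)=0$.
\end{proof}

\section{The Disjoint Union Template}\label{sec:template}

The vocabulary has a ternary symbol $R_{\bar s,c}$ for every $\bar s\in\{1,-1\}^3$ and $c\in\{0,1\}$. For an integer $p\ge1$, let $\bA_p$ be the structure with universe $\ZZ_p$ that interprets $R_{\bar s,c}$ as
\[
\{(a_1,a_2,a_3)\in\ZZ_p^3 \mid s_1a_1+s_2a_2+s_3a_3=c\}.
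\]
Our template is the disjoint union $\bA_p\uplus\bA_q$. It has $p+q$ elements, and every tuple in one of its relations lies entirely in one of the two \emph{parts} $\ZZ_p$ and $\ZZ_q$. Its CSP is tractable: for each connected component of the instance, solve one system of linear equations modulo $p$ and one modulo $q$.

\begin{lemma}\label{lem:maltsev}
The template $\bA_p\uplus\bA_q$ is Maltsev.
\end{lemma}
\begin{proof}
If $x,y,z$ lie in the same part, set $m(x,y,z):=x-y+z$. Otherwise exactly one of the three arguments is alone in its part, and $m$ returns that argument. In both cases $m(x,x,y)=m(y,x,x)=y$. Now apply $m$ to three tuples of $R_{\bar s,c}$. If they lie in the same part, the result satisfies the equation because $c-c+c=c$. Otherwise, the result is the tuple that is alone in its part.
\end{proof}

\section{Tseitin Systems and Their Near-Solutions}\label{sec:tseitin}

In this section we define the instance and construct its weightings.

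\paragraph*{Expander Graphs.}
We use the following standard result.

\begin{fact}[\cite{Bollobas}]\label{fact:expanders}
There are a constant $h>0$ and arbitrarily large simple $3$-regular graphs $G=(V,E)$ in which every set $W\subseteq V$ with $|W|\le|V|/2$ is joined to $V\setminus W$ by at least $h|W|$ edges.
\end{fact}

\noindent Fix such a graph $G$, which is necessarily connected, and let $K$ be the largest integer below $h|V|/2$.

\begin{lemma}\label{lem:giant}
For every $X\subseteq E$ with $|X|\le K$, the graph $G-X$ has a unique connected component $C_X$ with more than $|V|/2$ vertices. If $Y\subseteq X$, then $C_X\subseteq C_Y$.
\end{lemma}
\begin{proof}
Suppose that there is no such component. Then every component $W$ is joined to its complement by at least $h|W|$ edges of $G$, all of which are in $X$. Summing over the components counts each edge at most twice, so $2|X|\ge h|V|$, a contradiction. Uniqueness is clear. Finally, $C_X$ is connected in $G-Y$ and has more than $|V|/2$ vertices, so it lies in $C_Y$.
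\end{proof}

\paragraph*{Tseitin Equations.}
Orient the edges of $G$ arbitrarily and fix a vertex $v^*$. For $y\colon E\to\ZZ_p$ and $v\in V$, let
\[
\partial y(v):=\sum_{e\text{ leaves }v}y(e)-\sum_{e\text{ enters }v}y(e).
\]
Write $\one_v$ for the indicator function of a vertex $v$. The \emph{Tseitin system}~\cite{Tseitin} is $\partial y=\one_{v^*}$, with one equation for each vertex. We encode it as an instance $\bT$ with universe $E$. For each vertex $v$, with incident edges $e_1,e_2,e_3$, we put $(e_1,e_2,e_3)$ into $R_{\bar s,c}$. Here $c=\one_{v^*}(v)$, and $s_i$ is $1$ if $e_i$ leaves $v$ and $-1$ otherwise. The instance $\bT$ does not depend on $p$, and its homomorphisms to $\bA_p$ are the solutions of the system over $\ZZ_p$.

\begin{lemma}\label{lem:unsat}
For $p,q\ge2$, there is no homomorphism $\bT\to\bA_p\uplus\bA_q$.
\end{lemma}
\begin{proof}
A homomorphism sends edges with a common endpoint into the same part. Since $G$ is connected, it sends all edges into one part, and so it solves $\partial y=\one_{v^*}$ over $\ZZ_p$ or over $\ZZ_q$. Summing over all vertices gives $0=1$, because each edge contributes once with each sign.
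\end{proof}

\paragraph*{Counting Near-Solutions.}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:count}
For every prime $p$, the instance $\bT$ has an $\NN$-valued $K$-weighting $w_p$ over $\bA_p$ whose mass is a power of $p$.
\end{lemma}
\begin{proof}
For $v\in V$, let
\[
N_v:=\{y\colon E\to\ZZ_p \mid \partial y=\one_{v^*}-\one_v\}.
\]
The members of $N_v$ satisfy all Tseitin equations except the one at $v$. For $X\subseteq E$ with $|X|\le K$ and $f\colon X\to\ZZ_p$, choose any $v\in C_X$ and set
\[
w_p(f):=\bigl|\{y\in N_v \mid y|_X=f\}\bigr|.
\]

This number does not depend on the choice of $v$. Indeed, for $u,v\in C_X$, take a path from $u$ to $v$ in $G-X$. Let $\pi\colon E\to\ZZ_p$ be $1$ on the edges that the path traverses forwards, $-1$ on those that it traverses backwards, and $0$ elsewhere. Then $\partial\pi=\one_u-\one_v$ and $\pi|_X=0$. Hence $y\mapsto y+\pi$ is a bijection $N_u\to N_v$ that leaves $y|_X$ unchanged.

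For (W1), note that $C_X$ has more than one vertex, so some edge at $v$ is not in $X$. Thus the constraint of $v$ does not belong to $\bT[X]$, and every $y\in N_v$ restricts to a homomorphism $\bT[X]\to\bA_p$.

For (W2), let $Y\subseteq X$ and $g\colon Y\to\ZZ_p$. Since $C_X\subseteq C_Y$, we may use the same vertex $v$ for $X$ and for $Y$. Then both sides of (W2) count the $y\in N_v$ with $y|_Y=g$.

Finally, $C_\emptyset=V$ contains $v^*$, so the mass is $|N_{v^*}|$. This is a power of $p$ because $N_{v^*}=\ker\partial$ is a vector space over $\ZZ_p$.
\end{proof}

\section{Fooling the Affine Algorithms}\label{sec:algorithms}

Lemmas~\ref{lem:bezout} and~\ref{lem:count} provide a witness for our no-instance. It remains to check, directly from the definitions, that a witness makes each algorithm accept. We use the formulations of the algorithms from~\cite{LP}. In Sections~\ref{sec:zaff} to~\ref{sec:clap}, $\bA$ is any template whose relations have arity at most $r$, and $(\Phi,\Psi)$ is a $K$-witness for an instance $\bB$ over $\bA$.

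\subsection{\texorpdfstring{$\ZZ$-Affine $k$-Consistency}{Z-Affine k-Consistency}}\label{sec:zaff}

The algorithm first computes the greatest family of sets $\kappa(X)$ of homomorphisms $\bB[X]\to\bA$, for $|X|\le k$, with the following property: whenever $Y\subseteq X$, the restrictions to $Y$ of the maps in $\kappa(X)$ are exactly the maps in $\kappa(Y)$. It then accepts if and only if there are integers $z_f$, for $f\in\kappa(X)$ and $|X|\le k$, such that
\[
\sum_{f\in\kappa(X)}z_f=1
\qquad\text{and}\qquad
\sum_{f\in\kappa(X),\ f|_Y=g}z_f=z_g
\qquad\text{for all }Y\subseteq X,\ |X|\le k,\ g\in\kappa(Y).
\]

\begin{lemma}\label{lem:zaff}
If $k\le K$, then $\ZZ$-affine $k$-consistency accepts $\bB$.
\end{lemma}
\begin{proof}
The maps $f$ with $\Phi(f)>0$ are partial homomorphisms by (W1). By (W2) and nonnegativity, $\Phi(g)>0$ holds if and only if $g$ has an extension $f$ to $X$ with $\Phi(f)>0$. So the maps of positive weight form a family with the required property, and those with at most $k$ arguments all belong to $\kappa$. Consequently, $\Psi$ vanishes on the maps with at most $k$ arguments outside $\kappa$, and $z_f:=\Psi(f)$ solves the equations.
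\end{proof}

\subsection{\texorpdfstring{BA$^k$ and BLP+AIP}{BAk and BLP+AIP}}\label{sec:ba}

For tuples $\bar b$ and $\bar a$ of equal length, $\bar b\mapsto\bar a$ denotes the map that sends each $b_j$ to $a_j$. If this is not a function, then a weight or variable indexed by it is read as $0$. For a tuple of indices $\bar\imath=(i_1,\dots,i_k)$, we write $\bar b_{\bar\imath}=(b_{i_1},\dots,b_{i_k})$.

The system $\mathsf L^k$ has a variable $\lambda_f$ for every $f\colon X\to A$ with $X\subseteq B$ and $|X|\le k$. It also has a variable $\mu_{R,\bar b,\bar a}$ for every constraint $(R,\bar b)$ and every $\bar a\in R^{\bA}$. Its equations are
\begin{align}
\sum_{f\colon X\to A}\lambda_f&=1 &&\text{for }|X|\le k,\tag{B1}\\
\sum_{f\colon X\to A,\ f|_Y=g}\lambda_f&=\lambda_g &&\text{for }Y\subseteq X,\ |X|\le k,\ g\colon Y\to A,\tag{B2}\\
\sum_{\bar a\in R^{\bA},\ \bar a_{\bar\imath}=\bar a'}\mu_{R,\bar b,\bar a}&=\lambda_{\bar b_{\bar\imath}\mapsto\bar a'} &&\text{for }\bar b\in R^{\bB},\ \bar\imath\in[\ar(R)]^k,\ \bar a'\in A^k.\tag{B3}
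\end{align}
The algorithm BA$^k$ rejects if $\mathsf L^k$ has no nonnegative rational solution. Otherwise, it forces to $0$ every variable that is $0$ in all such solutions, and it accepts if and only if the resulting system has an integral solution. BLP+AIP is the case $k=1$.

\begin{lemma}\label{lem:translate}
If $w$ is a $\max\{k,r\}$-weighting of mass $1$, then $\lambda_f:=w(f)$ and $\mu_{R,\bar b,\bar a}:=w(\bar b\mapsto\bar a)$ solve $\mathsf L^k$.
\end{lemma}
\begin{proof}
Equations (B1) and (B2) are instances of (W2). Consider (B3). If $\bar b_{\bar\imath}\mapsto\bar a'$ is not a function, then neither is any $\bar b\mapsto\bar a$ in the sum, and both sides are $0$. Otherwise, its extensions to the entries of $\bar b$ are the functions $\bar b\mapsto\bar a$ with $\bar a_{\bar\imath}=\bar a'$. Those with $\bar a\notin R^{\bA}$ have weight $0$ by (W1), so (B3) is again an instance of (W2).
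\end{proof}

\begin{lemma}\label{lem:ba}
If $\max\{k,r\}\le K$, then BA$^k$ accepts $\bB$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:translate}, $\Phi$ yields a nonnegative solution of $\mathsf L^k$ and $\Psi$ yields an integral one. Every variable that the algorithm forces to $0$ is $0$ in the first solution, and hence also in the second.
\end{proof}

\subsection{CLAP}\label{sec:clap}

CLAP keeps a set $S_{R,\bar b}$ for every constraint $(R,\bar b)$, which is initially $R^{\bA}$. For $\bar a\in S_{R,\bar b}$, let $\mathsf L(R,\bar b,\bar a)$ be the system $\mathsf L^1$ with the additional equations
\[
\mu_{R,\bar b,\bar a}=1
\qquad\text{and}\qquad
\mu_{R',\bar b',\bar a'}=0\quad\text{for all constraints }(R',\bar b')\text{ and all }\bar a'\in R'^{\bA}\setminus S_{R',\bar b'}.
\]
The algorithm proceeds as follows.
\begin{enumerate}
\item While some $\mathsf L(R,\bar b,\bar a)$ has no nonnegative rational solution, remove $\bar a$ from $S_{R,\bar b}$.
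\item Reject if some set $S_{R,\bar b}$ is empty.
\item Accept if BLP+AIP, run on $\mathsf L(R,\bar b,\bar a)$ in place of $\mathsf L^1$, accepts for at least one constraint $(R,\bar b)$ and one $\bar a\in S_{R,\bar b}$. Reject otherwise.
\end{enumerate}

For Step~(3), we will add a constraint on which the witness is concentrated on one tuple. This uses \emph{padding}. Let $w$ satisfy (W2) for the maps whose domains lie in a subset $D$ of the instance, and let $t$ assign a value in $A$ to every element outside $D$. For $f\colon X\to A$, set
\[
w^t(f):=\begin{cases}w(f|_{X\cap D})&\text{if $f$ agrees with $t$ on $X\setminus D$,}\\0&\text{otherwise.}\end{cases}
\]
Then $w^t$ has the same mass as $w$ and satisfies (W2). Indeed, if $g\colon Y\to A$ disagrees with $t$, both sides of (W2) are $0$. Otherwise, the extensions of $g$ to $X$ that agree with $t$ correspond bijectively to the extensions of $g|_{Y\cap D}$ to $X\cap D$.

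\begin{lemma}\label{lem:clap}
Let $2r\le K$ and let $R_0^{\bA}$ be nonempty. Obtain $\bB'$ from $\bB$ by adding one constraint $(R_0,\bar b_0)$ on distinct new elements. Then CLAP accepts $\bB'$.
\end{lemma}
\begin{proof}
Pick $\bar a_0\in R_0^{\bA}$ and pad $\Phi$ and $\Psi$ with $\bar b_0\mapsto\bar a_0$. Condition (W1) is preserved, so this is a $K$-witness for $\bB'$, which we again call $(\Phi,\Psi)$. It satisfies $\Phi(\bar b_0\mapsto\bar a_0)=\Psi(\bar b_0\mapsto\bar a_0)=1$.

We claim that Step~(1) never removes $\bar a$ from $S_{R,\bar b}$ if the map $g=(\bar b\mapsto\bar a)$ has $\Phi(g)>0$. Assume that no such tuple has been removed so far. We condition $\Phi$ on $g$: for maps $f$ with at most $r$ arguments, let
\[
\Phi_g(f):=\begin{cases}\Phi(f\cup g)/\Phi(g)&\text{if $f\cup g$ is a function,}\\0&\text{otherwise.}\end{cases}
\]
This is defined because $2r\le K$. Let $Z$ be the domain of $g$. Condition (W2) for $\Phi_g$ and $Y\subseteq X$ follows from (W2) for $\Phi$ and $Y\cup Z\subseteq X\cup Z$. Moreover, $0\le\Phi_g(f)\le\Phi(f)/\Phi(g)$ by (W2) and nonnegativity. Thus $\Phi_g$ is a nonnegative $r$-weighting of mass $1$ that vanishes wherever $\Phi$ does, and $\Phi_g(g)=1$. By Lemma~\ref{lem:translate} and our assumption, it yields a nonnegative solution of $\mathsf L(R,\bar b,\bar a)$. This proves the claim.

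Since $\Phi$ has mass $1$, every constraint has a tuple of positive weight, so Step~(2) does not reject. By the claim, $\bar a_0\in S_{R_0,\bar b_0}$, and both $\Phi$ and $\Psi$ vanish on all removed tuples. Hence they yield a nonnegative and an integral solution of $\mathsf L(R_0,\bar b_0,\bar a_0)$, where the second is $0$ wherever the first is. So Step~(3) accepts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\bA:=\bA_p\uplus\bA_q$, which is Maltsev by Lemma~\ref{lem:maltsev}. Take a graph $G$ from Fact~\ref{fact:expanders} that is large enough for $K\ge6$. By Lemma~\ref{lem:unsat}, $\bT$ is a no-instance. Its size is $n=|E|+|V|=5|V|/2$, so $K$ is the largest integer below $hn/5$.

The weightings $w_p$ and $w_q$ of Lemma~\ref{lem:count} are $\NN$-valued $K$-weightings of $\bT$ over $\bA$ with coprime masses. By Lemma~\ref{lem:bezout}, $\bT$ has a $K$-witness. By Lemmas~\ref{lem:zaff} and~\ref{lem:ba}, $\ZZ$-affine $k$-consistency and BA$^k$ accept $\bT$ for all $k\le K$. This includes BLP+AIP and all $k\le hn/6$. Since $G$ can be arbitrarily large, it covers every $k\in o(n)$. By Lemma~\ref{lem:clap}, CLAP accepts $\bT$ with one isolated constraint added, and this is still a no-instance. \qed

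\section{Coset-CSPs and Smaller Templates}\label{sec:coset}

A \emph{coset-CSP} over a group $\Gamma$ has a template with universe $\Gamma$ whose relations are right cosets of subgroups of powers of $\Gamma$. To prove Theorem~\ref{thm:small}, we let a Tseitin system modulo $2$ switch on a Tseitin system modulo $3$. Equations that can be switched off by a constant tuple also appear in~\cite[Section~4]{ZhukSingleton}, and the two characteristics are coupled through a parity in~\cite{Gkantzounis}.

\paragraph*{The Templates.}
Represent $S_3$ as the set $\ZZ_3\times\ZZ_2$ with the product $(a,\sigma)(a',\sigma')=(a+(-1)^\sigma a',\sigma+\sigma')$, and call $\sigma$ the \emph{parity} of $(a,\sigma)$. The template $\bS$ has universe $S_3$. For $\ell\in\{3,4\}$, its relation $P_\ell$ is the subgroup of all $\ell$-tuples whose parities sum to $0$. Its relation $R_{\bar s,c}$ consists of the triples $((a_1,\sigma),(a_2,\sigma),(a_3,\sigma))$ of a common parity that satisfy
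\[
s_1a_1+s_2a_2+s_3a_3=\begin{cases}c&\text{if }\sigma=0,\\0&\text{if }\sigma=1.\end{cases}
\]
The relation $\Delta:=R^{\bS}_{\bar s,0}$ is a subgroup of $S_3^3$. Choose $d_1,d_2,d_3\in\ZZ_3$ with $2\sum_i s_id_i=c$, and let $\delta:=((d_i,0))_{i\in[3]}$. Since $(d,0)(a,\sigma)(d,0)=(a+d+(-1)^\sigma d,\sigma)$, we have $R^{\bS}_{\bar s,c}=\delta\Delta\delta=(\delta\Delta\delta^{-1})\delta^2$. So $\CSP(\bS)$ is a coset-CSP.

Let $\bS'$ be the substructure of $\bS$ induced by the four elements $(0,0),(1,0),(2,0),(0,1)$. Without $P_3$ and $P_4$, it is a copy of $\bA_3\uplus\bA_1$. The operation $m$ from Lemma~\ref{lem:maltsev} also preserves $P_3$ and $P_4$, because the parity of $m(x,y,z)$ is the sum of the parities of $x$, $y$, and $z$. So $\bS'$ is Maltsev.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $G$ large enough for $K\ge8$, and fix an edge $e_0$. The instance $\bC$ has elements $x_e$ and $y_e$ for all $e\in E$. The elements $y_e$ carry a copy of $\bT$. For each vertex $v$, with incident edges $e_1,e_2,e_3$, we put $(x_{e_1},x_{e_2},x_{e_3})$ into $P_3$ if $v\ne v^*$, and $(x_{e_1},x_{e_2},x_{e_3},y_{e_0})$ into $P_4$ if $v=v^*$.

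Suppose that there is a homomorphism $\bC\to\bS$. Every $x_e$ occurs in exactly two parity constraints, so summing these constraints shows that $y_{e_0}$ receives parity $0$. Since $G$ is connected, all $y_e$ receive parity $0$. Their first coordinates then solve the Tseitin system over $\ZZ_3$, which contradicts Lemma~\ref{lem:unsat}. Thus $\bC$ is a no-instance for $\bS$, and hence for $\bS'$.

We obtain two $\NN$-valued $K$-weightings of $\bC$ over $\bS'$ by padding. Only (W1) has to be checked.
\begin{itemize}
\item Put $w_3$ on the $y_e$, reading $a\in\ZZ_3$ as $(a,0)$, and pad it with $x_e\mapsto(0,0)$. All parities are $0$, so the parity constraints hold. The constraints of $\bT$ hold by (W1) for $w_3$.
\item Put $w_2$ on the $x_e$, reading $\sigma\in\ZZ_2$ as $(0,\sigma)$, and pad it with $y_e\mapsto(0,1)$. The constraints of $\bT$ hold by the definition of $\bS$. The parity constraints become the Tseitin equations over $\ZZ_2$, so they hold by (W1) for $w_2$.
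\end{itemize}
The masses are a power of $3$ and a power of $2$. By Lemma~\ref{lem:bezout}, $\bC$ has a $K$-witness over $\bS'$ and over $\bS$. Its size is $n=5|V|$, so every integer $k\le hn/11$ is at most $K$. Lemmas~\ref{lem:zaff}, \ref{lem:ba}, and~\ref{lem:clap} with $r=4$ finish the proof as in Section~\ref{sec:proof}.
\end{proof}

\section{Conclusion}

The four algorithms fail for a common reason: they cannot tell a solution from two nonnegative integral weightings with coprime masses. On an expander, such weightings arise from counting near-solutions of a Tseitin system.

Our argument does not extend to algorithms that fix each local solution in turn and then solve the \emph{integer} relaxation, such as cohomological $k$-consistency~\cite{OConghaile}. Fixing one value of $\bT$ selects one of the two primes, and only one of our two weightings remains. This agrees with the recent result of Zhuk~\cite{ZhukUniversal} that such algorithms solve every tractable finite-domain CSP, at a width that depends on the template.

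BLP+AIP solves all tractable Boolean CSPs~\cite{BGWZ}, and four elements suffice by Theorem~\ref{thm:small}. We do not know whether Theorem~\ref{thm:main} holds for a Maltsev template with three elements.

\end{document}
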